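\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\p}{{\sf p}}
\newcommand{\Pk}{{\sf P}}
\newcommand{\En}{{\sf E}}
\newcommand{\Pot}{\mathscr K}
\newcommand{\T}{{\sf T}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\prob}[1]{\mathscr P(#1)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

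\title{Metric entropy of Kantorovich and Schr\"odinger potentials\\ on compact $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the metric entropy in the uniform norm of the Kantorovich potentials of a compact $\RCD^*(K,N)$ space. At accuracy $\delta$ it is comparable to the number of balls of radius $\sqrt\delta$ needed to cover the space. This extends Bronshtein's theorem on convex functions to a setting where no semiconcavity estimate is available. The constants depend only on $K$, $N$ and the diameter, and collapsed spaces are included.

The upper bound also holds for Schr\"odinger potentials, uniformly in the noise. We obtain in addition:
\begin{itemize}
\item[-] a single finite set, of optimal size up to a logarithm, through which every $W_2$-geodesic can be routed with a second order error,
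\item[-] the rate $n^{-2/N}$, for $N>4$, for the empirical transport and Schr\"odinger costs.
\end{itemize}
The entropy bound fails on general $\CD(K,N)$ spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of lower Ricci bounds on metric measure spaces, started in \cite{LV,Sturm} and restricted to Riemannian-like structures in \cite{AGS,Gigli15}, comes with a second order calculus \cite{Gigli18}. Gigli and Tamanini \cite{GT,GT21} connected this calculus to optimal transport by proving the second order differentiation formula along $W_2$-geodesics. The obstacle they had to get around is that Kantorovich potentials have no good second order estimates. They replaced them with Schr\"odinger potentials, which satisfy, uniformly in the noise, a Lipschitz bound, a one-sided Laplacian bound and a weighted $L^2$ bound on the Hessian.

In $\R^d$ much more is true, because the potentials are semiconcave. One of the strongest consequences of semiconcavity is a counting statement:

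\begin{Theorem}[Bronshtein \cite{Bron}, see also Dudley \cite{Dudley}]\label{thm:bron}
The convex functions on a cube of $\R^d$ which are bounded by $1$ and $1$-Lipschitz have metric entropy of order $\delta^{-d/2}$ at accuracy $\delta$ in the uniform norm.
\end{Theorem}

The exponent for Lipschitz functions is $d$, and $d/2$ is the exponent for the unit ball of $C^{1,1}$ \cite{KT}. So the theorem says that, as far as uniform approximation is concerned, Euclidean potentials have two bounded derivatives. It underlies the sharp statistical theory of the quadratic cost \cite{CRLVP,MNW,HSM,GH}. It also belongs to the same circle of ideas as the compactness estimates for conservation laws and Hamilton-Jacobi equations asked for by Lax \cite{DLG,ACN}.

On a manifold, semiconcavity of the squared distance is governed by sectional curvature, and a lower Ricci bound does not control it. The Lipschitz and Laplacian bounds are no substitute: the functions satisfying them form a much larger class (Remark \ref{rem:lap}). We show that Theorem \ref{thm:bron} nevertheless survives.

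Let $(\X,\sfd,\mm)$ be a compact $\RCD^*(K,N)$ space, $N<\infty$, rescaled to have diameter $1$, and let $(\h_t)$ be its heat flow. Let $\Pot^0$ be the set of real valued $c$-concave functions for the cost $\sfd^2/2$. For $\eps>0$ let
\[
\Pot^\eps:=\big\{-\eps\log \h_{\eps/2}\sigma\ :\ \sigma\text{ a finite, non-negative, non-zero Borel measure on }\X\big\}
\]
be the set of Schr\"odinger potentials with noise $\eps$. Potentials matter only up to additive constants, so we measure them by $\osc w:=\max w-\min w$. For $\mathscr F\subset C(\X)$ we write $\En(\delta,\mathscr F)$ for the logarithm of the least number of sets of $\osc$-diameter at most $\delta$ which cover $\mathscr F$. We write $\Pk(r)$ for the largest number of points of $\X$ with mutual distances at least $r$. Our main result is:

\begin{Theorem}[Entropy of the potentials]\label{thm:main}
There is $C=C(K,N)$ such that for every $\eps\in[0,1]$
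\begin{equation}\label{eq:upper}
\En(\delta,\Pot^\eps)\leq C\,\Pk(\sqrt\delta)\qquad\forall \delta\in(0,1].
\end{equation}
If moreover $C\eps\leq\delta\leq\frac1{16}$, then also
\begin{equation}\label{eq:lower}
\En(\delta,\Pot^\eps)\geq C^{-1}\,\Pk(\sqrt\delta).
\end{equation}
In particular $\En(\delta,\Pot^0)$ is comparable to $\Pk(\sqrt\delta)$ for all $\delta\le\frac1{16}$, and is at most $C\delta^{-N/2}$.
\end{Theorem}

No logarithm is lost, and no lower bound on the volume or regularity of $\mm$ is assumed. The exponent is thus one half of the Minkowski dimension of $\X$. On the collapsed spaces of \cite{PW,DHPW} this dimension is larger than the essential one. The Riemannian assumption cannot be dropped (Remark \ref{rem:finsler}).

The closest earlier results that we know are those of Hundrieser, Staudt and Munk \cite{HSM} and, for entropic potentials, of Groppe and Hundrieser \cite{GH}. They obtain the exponent $d/2$ by applying Theorem \ref{thm:bron} in charts in which the cost is semiconcave, so their constants depend on the charts. To our knowledge, a bound depending only on the Ricci lower bound, the dimension and the diameter is new even for closed manifolds.

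\bigskip

We give two further results. The first is an analogue of Dudley's theorem on the approximation of convex bodies by polytopes.

\begin{Theorem}[Routing through a finite set]\label{thm:hubs}
For every $r\in(0,\frac12]$ there is $S\subset\X$ with at most $C(K,N)\,\Pk(r)\log\frac1r$ points such that
\begin{equation}\label{eq:hubs}
\min_{z\in S}\big(\sfd^2(x,z)+\sfd^2(z,y)\big)\leq\tfrac12\sfd^2(x,y)+r^2\qquad\forall x,y\in\X.
\end{equation}
Consequently:
\begin{itemize}
\item[i)] every $\varphi\in\Pot^0$ is within $r^2$ of a function of the form $\min_{z\in S}(\sfd^2(\cdot,z)+a_z)$, with $a_z\in\R$;
\item[ii)] for all $\mu,\nu\in\prob\X$ there is $\lambda\in\prob S$ with $W_2^2(\mu,\lambda)+W_2^2(\lambda,\nu)\leq\frac12W_2^2(\mu,\nu)+r^2$.
\end{itemize}
Any set satisfying \eqref{eq:hubs} has at least $\Pk(2r)$ points.
\end{Theorem}

For the second, let $\p_t$ be the heat kernel and $H(\cdot\,|\,\cdot)$ the relative entropy. Put $\T_0:=\frac12W_2^2$ and, for $\eps>0$,
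\[
\T_\eps(\mu,\nu):=\min_\gamma\Big\{-\eps\int\log\p_{\eps/2}\,\d\gamma+\eps H(\gamma\,|\,\mu\otimes\nu)\Big\},
\]
where $\gamma$ ranges over the transport plans from $\mu$ to $\nu$. For marginals of finite entropy this is $\eps$ times the value of the Schr\"odinger problem, minus $\eps H(\mu\,|\,\mm)+\eps H(\nu\,|\,\mm)$. In this form it also makes sense for discrete measures.

\begin{Theorem}[Empirical costs]\label{thm:stat}
Assume that $\Pk(r)\leq\Lambda r^{-d}$ for all $r\in(0,1]$. (This always holds with $d=N$ and $\Lambda=\Lambda(K,N)$.) Let $\mu,\nu\in\prob\X$ be arbitrary, and let $\mu_n,\nu_n$ be the empirical measures of two independent samples of size $n\geq2$. Then for every $\eps\in[0,1]$
\[
\mathbb E\big|\T_\eps(\mu_n,\nu_n)-\T_\eps(\mu,\nu)\big|\leq C(K,N,\Lambda,d)
\begin{cases}
n^{-1/2}&\text{if }d<4,\\
n^{-1/2}\log n&\text{if }d=4,\\
n^{-2/d}&\text{if }d>4.
\end{cases}
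\]
If $\Pk(r)\geq2n$, there are $\mu,\nu$ for which the left hand side with $\eps=0$ is at least $r^2/4$. Hence for $d>4$ the rate is optimal whenever $\Pk(r)$ is comparable to $r^{-d}$.
\end{Theorem}

\bigskip

We now describe the proof of \eqref{eq:upper}. Let $(Q^\eps_\tau)_{\tau>0}$ be the semigroup of the Hamilton-Jacobi equation with viscosity $\eps/2$, so that $\Pot^\eps$ is essentially the range of $Q^\eps_1$. The key estimate says that if $u,v$ are solutions which have already evolved for a definite time, then
\begin{equation}\label{eq:keyintro}
\|Q^\eps_\tau u-Q^\eps_\tau v\|_\infty\leq\|\h_t(u-v)\|_\infty+C\,\frac t\tau .
\end{equation}
In words: we may blur the data at the length scale $\sqrt t$, and the error this produces a little later is of order $t$ rather than $\sqrt t$. The reason is that $Q_\tau^\eps u(x)$ is the value of a minimization problem over probability measures. Running the heat flow on the minimizer decreases its entropy. By the Laplacian comparison if $\eps=0$, and by the Li-Yau inequality of \cite{GT} if $\eps>0$, it increases the other terms at most linearly in $t$.

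A bounded function smoothed by $\h_t$ is determined, up to a small fraction of its size, by its values on a net of mesh comparable to $\sqrt t$. So \eqref{eq:keyintro} allows us to improve the accuracy by a fixed factor, paying a bounded number of bits for each point of the net and letting some time pass. We then iterate. The available time is limited, and we give most of it to the last and finest steps; this keeps the total cost comparable to that of the last step.

Some of these ideas come from earlier work. Averaging the excess function with the heat flow is due to Colding and Naber \cite{CN} (see \cite{MN} for $\RCD$ spaces), and Theorem \ref{thm:hubs} is their estimate combined with random sampling. The iteration is modelled on the use of squeezing properties to bound the dimension of attractors \cite{Lady}. Heat kernel regularizations of the $c$-transform were recently used on $\RCD$ spaces by Han and Zhu \cite{HZ}, for stability questions. The passage from entropy bounds to Theorem \ref{thm:stat} follows \cite{CRLVP,HSM,GH}.

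\bigskip

We should say plainly what is not achieved. The questions we regard as the most important in this area are structural. One is whether every $\CD(K,N)$ space is rectifiable (see \cite{Li,MR} for the present state). The other is whether every $\RCD^*(K,N)$ space is a limit of smooth manifolds with Ricci curvature bounded below. We tried to settle them and did not succeed, and nothing below bears on either. This paper falls short of that aim: it proves a sharp quantitative theorem within the existing theory.

\section{Preliminaries}

Throughout, $(\X,\sfd,\mm)$ is a compact $\RCD^*(K,N)$ space with $K\in\R$, $N\in[1,\infty)$, full support, $\mm(\X)=1$ and diameter $1$. In particular $\X$ is geodesic. A space of diameter $D>0$ is reduced to this case by scaling, which replaces $K$ with $KD^2$. The letter $C$ denotes positive constants depending only on $K$ and $N$, which may change from line to line.

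\subsection{Heat flow and Laplacian estimates}

The \textbf{heat flow} $(\h_t)$ solves $\frac{\d}{\d t}\h_tf=\Delta\h_tf$. Its kernel $\p_t(x,y)$ is positive, continuous and symmetric, and $\p_t(x,\cdot)$ is a Lipschitz probability density. For a finite measure $\sigma$ we put $\h_t\sigma(x):=\int\p_t(x,y)\,\d\sigma(y)$. We use the following known facts.

\begin{itemize}
\item[-] \textbf{Gaussian estimates} (see \cite[Section 2.1]{GT} and the references there). For $t\in(0,1]$,
\begin{equation}\label{eq:gauss}
\frac{1}{C\,\mm(B_{\sqrt t}(y))}\,e^{-C\sfd^2(x,y)/t}\leq\p_t(x,y)\leq\frac{C}{\mm(B_{\sqrt t}(y))}\,e^{-\sfd^2(x,y)/(5t)}.
\end{equation}
In particular $\h_tg\to g$ uniformly as $t\downarrow0$ for every $g\in C(\X)$.

\item[-] \textbf{Lipschitz regularization} \cite{AGS}. There is $L=L(K)\geq1$ such that
\begin{equation}\label{eq:lip}
\Lip(\h_tw)\leq\frac{L}{\sqrt t}\,\|w\|_\infty\qquad\forall w\in C(\X),\ t\in(0,1].
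\end{equation}

\item[-] \textbf{Hamilton and Li-Yau estimates} \cite[Theorems 4.4 and 4.6]{GT}. If $u\in L^1(\mm)$ is non-negative and not zero, then $\log\h_su$ belongs to the domain of $\Delta$ and
\begin{equation}\label{eq:LY}
\Lip(\log\h_su)\leq\frac Cs,\qquad\qquad\Delta\log\h_su\geq-\frac Cs\qquad\forall s\in(0,1).
\end{equation}
The second inequality is the case $t=\delta=1$, $\eps=s$ of \cite[Theorem 4.6]{GT}.

\item[-] \textbf{Laplacian comparison} (\cite{Gigli15}; see \cite{CM} for the equivalence of $\RCD^*$ and $\RCD$). For every $x\in\X$,
\begin{equation}\label{eq:lapcomp}
\Delta\,\sfd^2(x,\cdot)\leq C.
\end{equation}
\end{itemize}
Here, for a Lipschitz function $g$ and $B\in\R$, the inequality $\Delta g\leq B$ means that $-\int\langle\nabla g,\nabla\rho\rangle\,\d\mm\leq B\int\rho\,\d\mm$ for all non-negative Lipschitz $\rho$. We shall only use it through the next lemma.

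\begin{Lemma}\label{le:super}
If $g$ is Lipschitz and $\Delta g\leq B$, then $\h_tg\leq g+Bt$ everywhere, for all $t>0$.
\end{Lemma}
\begin{proof}
Fix $z\in\X$. The curve $s\mapsto\p_s(z,\cdot)\in L^2(\mm)$ is $C^1$ on $(0,\infty)$ and solves the heat equation. Hence
\[
\frac{\d}{\d s}\h_sg(z)=\int g\,\Delta\p_s(z,\cdot)\,\d\mm=-\int\langle\nabla g,\nabla\p_s(z,\cdot)\rangle\,\d\mm\leq B.
\]
Integrate, and use that $\h_sg(z)\to g(z)$ as $s\downarrow0$.
\end{proof}

\subsection{Packing numbers}

A set is \textbf{$r$-separated} if its points have mutual distances at least $r$. Every point of $\X$ is at distance less than $r$ from a maximal $r$-separated set. Since the diameter is $1$, we have $\Pk(r)\geq2$ for $r\leq1$.

By the Bishop-Gromov inequality, for $r\le R$ an $r$-separated set has at most $C(R/r)^N$ points in any ball of radius $R$. Therefore
\begin{equation}\label{eq:doubling}
\Pk(r)\leq C\Big(\frac Rr\Big)^N\Pk(R),\qquad\Pk(r)\leq Cr^{-N}\qquad\text{for }0<r\leq R\leq1.
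\end{equation}
We also need an inequality in the opposite direction.

\begin{Lemma}\label{le:reverse}
For $0<r\leq R\leq1$ we have $\Pk(R)\leq4\,\frac rR\,\Pk(r)$.
\end{Lemma}
\begin{proof}
If $r>R/2$ this follows from $\Pk(R)\leq\Pk(r)$. So let $r\leq R/2$, and let $Z$ be $R$-separated with $\Pk(R)$ points. Every point of $\X$ is at distance at least $\frac12$ from some other point, so a geodesic of length $R/4$ issues from each $z\in Z$. It contains an $r$-separated set of at least $R/(4r)$ points. Two of these geodesics are at distance at least $R/2\geq r$ from each other. Hence the union of these sets is $r$-separated.
\end{proof}

\section{Hamilton-Jacobi semigroups and the heat flow}

\subsection{The setting}

The following notation treats optimal transport and the Schr\"odinger problem together.

\begin{Setting}\label{set}
For $\eps\in[0,1]$, $\tau\in(0,1]$ and $f\in C(\X)$ we put
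\[
\begin{array}{lll}
c^0_\tau(x,y):=\dfrac{\sfd^2(x,y)}{2\tau},&\quad Q^0_\tau f(x):=\displaystyle\min_{y\in\X}\big(c^0_\tau(x,y)+f(y)\big),&\\[3mm]
c^\eps_\tau(x,y):=-\eps\log\p_{\eps\tau/2}(x,y),&\quad Q^\eps_\tau f:=-\eps\log\h_{\eps\tau/2}\big(e^{-f/\eps}\big)&\quad\text{if }\eps>0.
\end{array}
\]
We agree that $\eps H(\pi\,|\,\mm)=0$ for every $\pi\in\prob\X$ when $\eps=0$.
\end{Setting}

\begin{Proposition}\label{pro:basic}
There is $A=A(K,N)\geq1$ such that, in Setting \ref{set}, the following holds.
\begin{itemize}
\item[i)] For every $x\in\X$,
\begin{equation}\label{eq:gibbs}
Q^\eps_\tau f(x)=\min_{\pi\in\prob\X}\Big\{\int\big(c^\eps_\tau(x,\cdot)+f\big)\,\d\pi+\eps H(\pi\,|\,\mm)\Big\}.
\end{equation}
\item[ii)] We have $Q^\eps_{s+\tau}=Q^\eps_\tau Q^\eps_s$ whenever $s+\tau\le1$. The map $Q^\eps_\tau$ does not increase distances in the uniform norm, nor oscillations.
\item[iii)] $\osc Q^\eps_{1/2}f\leq A$.
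\item[iv)] For every $t>0$ and $x\in\X$,
\begin{equation}\label{eq:super}
\h_t\big(c^\eps_\tau(x,\cdot)\big)\leq c^\eps_\tau(x,\cdot)+\frac{At}\tau,\qquad\qquad\h_t\big(Q^\eps_\tau f\big)\leq Q^\eps_\tau f+\frac{At}\tau.
\end{equation}
\item[v)] The set $Q^\eps_1(C(\X))$ is contained in $\Pot^\eps$ and dense in it for the uniform norm.
\end{itemize}
\end{Proposition}

\begin{proof}
\textbf{(i)} For $\eps=0$ the minimum is attained at a Dirac mass. For $\eps>0$ we have
\[
Q^\eps_\tau f(x)=-\eps\log\int e^{-(c^\eps_\tau(x,\cdot)+f)/\eps}\,\d\mm,
\]
and \eqref{eq:gibbs} is the Gibbs variational principle.

\textbf{(ii)} The semigroup law holds for $\eps=0$ because $\X$ is geodesic, and for $\eps>0$ because it holds for the heat flow. The remaining claims follow because $Q^\eps_\tau$ preserves order, commutes with the addition of constants and maps $0$ to $0$.

\textbf{(iii)} For $\eps=0$ the function $Q^0_{1/2}f$ is $2$-Lipschitz. For $\eps>0$ the first bound in \eqref{eq:LY}, with $s=\eps/4$, gives $\Lip(Q^\eps_{1/2}f)\leq C$.

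\textbf{(iv)} We claim that $\Delta c^\eps_\tau(x,\cdot)\leq C/\tau$. For $\eps=0$ this is \eqref{eq:lapcomp}. For $\eps>0$ put $s:=\eps\tau/4$ and note that $\p_{2s}(x,\cdot)=\h_s(\p_s(x,\cdot))$. Then \eqref{eq:LY} gives $\Delta c^\eps_\tau(x,\cdot)\leq C\eps/s=4C/\tau$. Lemma \ref{le:super} now yields the first inequality in \eqref{eq:super}.

For the second, fix $z\in\X$ and let $\pi$ be a minimizer in \eqref{eq:gibbs} at the point $z$. For every $z'\in\X$,
\[
Q^\eps_\tau f(z')\leq\int\big(c^\eps_\tau(z',y)+f(y)\big)\,\d\pi(y)+\eps H(\pi\,|\,\mm).
\]
Integrate with respect to $\p_t(z,z')\,\d\mm(z')$. By the first inequality and the symmetry of $c^\eps_\tau$, the right hand side becomes at most $Q^\eps_\tau f(z)+At/\tau$.

\textbf{(v)} The inclusion is clear. If $\varphi\in\Pot^0$, its $c$-transform $\varphi^c$ is continuous and $\varphi=Q^0_1(-\varphi^c)$. If $\eps>0$ and $\varphi=-\eps\log\h_{\eps/2}\sigma$, put $f_\eta:=-\eps\log\h_\eta\sigma\in C(\X)$. Then $Q^\eps_1f_\eta=-\eps\log\h_\eta(\h_{\eps/2}\sigma)$. This tends to $\varphi$ uniformly as $\eta\downarrow0$, since $\h_{\eps/2}\sigma$ is continuous and positive.
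\end{proof}

\subsection{A stability estimate, uniform in the noise}

We can now prove \eqref{eq:keyintro}.

\begin{Proposition}\label{pro:key}
In Setting \ref{set}, let $f,g\in C(\X)$ and $s\in[\frac12,1]$, and put $u:=Q^\eps_sf$ and $v:=Q^\eps_sg$. Then for all $\tau\in(0,1]$ and $t>0$,
\begin{equation}\label{eq:key}
\|Q^\eps_\tau u-Q^\eps_\tau v\|_\infty\leq\|\h_t(u-v)\|_\infty+\frac{3At}\tau.
\end{equation}
\end{Proposition}
\begin{proof}
Fix $x\in\X$, write $c:=c^\eps_\tau(x,\cdot)$, and let $\pi$ be a minimizer in \eqref{eq:gibbs} for $Q^\eps_\tau v(x)$. Put $\pi_t:=(\h_t\pi)\,\mm\in\prob\X$. By the symmetry of the kernel, $\int w\,\d\pi_t=\int\h_tw\,\d\pi$ for all $w\in C(\X)$. By Jensen's inequality, $\eps H(\pi_t\,|\,\mm)\leq\eps H(\pi\,|\,\mm)$.

We use $\pi_t$ as a competitor in \eqref{eq:gibbs} for $Q^\eps_\tau u(x)$ and then apply \eqref{eq:super} to $c$ and to $v$:
\[
\begin{split}
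Q^\eps_\tau u(x)&\leq\int(c+u)\,\d\pi_t+\eps H(\pi_t\,|\,\mm)\\
&\leq\int\h_t(c+v)\,\d\pi+\eps H(\pi\,|\,\mm)+\int\h_t(u-v)\,\d\pi\\
&\leq\int(c+v)\,\d\pi+\eps H(\pi\,|\,\mm)+\frac{At}\tau+\frac{At}s+\|\h_t(u-v)\|_\infty .
\end{split}
\]
The first two terms in the last line add up to $Q^\eps_\tau v(x)$, and $1/s\leq2/\tau$. Exchanging $u$ and $v$ concludes the proof.
\end{proof}

\section{The entropy of the potentials}

\subsection{The upper bound}

\begin{Proposition}\label{pro:upper}
Inequality \eqref{eq:upper} holds.
\end{Proposition}
\begin{proof}
Fix $\eps\in[0,1]$ and $\delta\in(0,1]$, and write $Q_\tau$ for $Q^\eps_\tau$. Let
\[
\mathscr F:=\big\{f\in C(\X)\ :\ \min Q_{1/2}f=0\big\}.
\]
The $\osc$-diameter of a set does not change if we add constants to its elements or take its uniform closure. By point (v) of Proposition \ref{pro:basic} it is therefore enough to bound $\En(\delta,Q_1(\mathscr F))$.

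\medskip
\noindent\textbf{Choice of the parameters.} Put $\delta_j:=8^{-j}A$ for $j\geq0$, and let $k$ be the first index with $2\delta_k\leq\delta$. Then $k\geq1$ and $\delta_k>\delta/16$. For $j=1,\dots,k$ define
\[
\tau_j:=2^{j-k-2},\qquad s_j:=\frac12+\sum_{i=1}^j\tau_i,\qquad t_j:=\frac{\delta_j\tau_j}{9A},\qquad r_j:=\frac{\sqrt{t_j}}{24L},
\]
and let $s_0:=\frac12$. Notice that $s_k<1$ and $t_j,r_j\leq1$. Since $t_j$ is proportional to $4^{-j}$ and $\tau_k=\frac14$, we also have
\begin{equation}\label{eq:radii}
r_j=2^{k-j}r_k,\qquad\qquad r_k\geq C^{-1}\sqrt\delta.
\end{equation}

\medskip
\noindent\textbf{The induction.} We claim that for $j=0,\dots,k$ there is a partition of $\mathscr F$ into at most $24^{\Pk(r_1)+\dots+\Pk(r_j)}$ classes such that
\begin{equation}\label{eq:ind}
\|Q_{s_j}f-Q_{s_j}g\|_\infty\leq\delta_j\qquad\text{whenever $f,g$ are in the same class.}
\end{equation}
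For $j=0$ a single class suffices, because the functions $Q_{1/2}f$ with $f\in\mathscr F$ take values in $[0,A]$.

Assume the claim for $j-1$, and let $\mathscr G$ be one of the classes. Let $Z$ be a maximal $r_j$-separated set, so that $\#Z\leq\Pk(r_j)$. Fix $z\in Z$. By \eqref{eq:ind} and the maximum principle, the numbers
\[
\h_{t_j}\big(Q_{s_{j-1}}f\big)(z),\qquad f\in\mathscr G,
\]
lie in an interval of length $\delta_{j-1}=8\delta_j$. Divide it into $24$ intervals of length $\delta_j/3$. We split $\mathscr G$ according to which of these intervals is hit at each $z\in Z$. This produces at most $24^{\Pk(r_j)}$ subclasses.

Let $f,g$ belong to the same subclass, and put $w:=Q_{s_{j-1}}f-Q_{s_{j-1}}g$. Then $|\h_{t_j}w|\leq\delta_j/3$ on $Z$. Moreover $\|w\|_\infty\leq8\delta_j$, so \eqref{eq:lip} gives
\[
r_j\Lip(\h_{t_j}w)\leq\frac{\sqrt{t_j}}{24L}\cdot\frac{8L\delta_j}{\sqrt{t_j}}=\frac{\delta_j}3.
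\]
Every point of $\X$ is within $r_j$ of $Z$, and thus $\|\h_{t_j}w\|_\infty\leq2\delta_j/3$. Proposition \ref{pro:key}, with $s=s_{j-1}$, $\tau=\tau_j$ and $t=t_j$, now yields
\[
\|Q_{s_j}f-Q_{s_j}g\|_\infty\leq\frac{2\delta_j}3+\frac{3At_j}{\tau_j}=\delta_j.
\]
This proves the claim.

\medskip
\noindent\textbf{Conclusion.} The map $Q_{1-s_k}$ does not increase uniform distances. Hence for $f,g$ in the same class of the last partition we have $\osc(Q_1f-Q_1g)\leq2\delta_k\leq\delta$. By Lemma \ref{le:reverse}, \eqref{eq:radii} and \eqref{eq:doubling},
\[
\En(\delta,\Pot^\eps)\leq\log24\sum_{j=1}^k\Pk(r_j)\leq4\log24\sum_{j=1}^k2^{j-k}\,\Pk(r_k)\leq C\,\Pk(\sqrt\delta).\qedhere
\]
\end{proof}

\subsection{The lower bound and the proof of the main theorem}

The lower bound comes from prescribing the values of a potential on a separated set.

\begin{Lemma}\label{le:prescribe}
There is $B=B(K,N)\geq1$ with the following property. Let $r\in(0,1]$, $\eps\in[0,r^2]$, let $Z\subset\X$ be $r$-separated and non-empty, and let $a\in\{0,1\}^Z$. Then there is $\varphi_a\in\Pot^\eps$ such that
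\[
\Big|\varphi_a(z)-\frac{r^2}8a_z\Big|\leq B\eps\qquad\forall z\in Z.
\]
\end{Lemma}
\begin{proof}
For $\eps=0$ take $\varphi_a:=\min_{z\in Z}\big(\frac12\sfd^2(\cdot,z)+\frac{r^2}8a_z\big)$. At a point of $Z$ the minimum is attained by that point itself, because all other terms are at least $r^2/2$.

For $\eps>0$ take $\varphi_a:=-\eps\log\h_{\eps/2}\sigma$, where
\[
\sigma:=\sum_{z\in Z}\mm\big(B_{\sqrt{\eps/2}}(z)\big)\,e^{-a_zr^2/(8\eps)}\,\delta_z .
\]
By \eqref{eq:gauss}, for $z\in Z$ we have
\[
C^{-1}e^{-a_zr^2/(8\eps)}\leq\h_{\eps/2}\sigma(z)\leq Ce^{-a_zr^2/(8\eps)}+C\sum_{z'\in Z\setminus\{z\}}e^{-2\sfd^2(z,z')/(5\eps)}.
\]
Since $\sfd(z,z')\geq r$ and $\eps\leq r^2$, each term of the sum is at most $e^{-r^2/(5\eps)}\,e^{-\sfd^2(z,z')/(5r^2)}$. For every integer $j\geq1$ there are at most $Cj^N$ points of $Z$ within distance $(j+1)r$ of $z$. So the sum is at most $Ce^{-r^2/(5\eps)}\leq Ce^{-a_zr^2/(8\eps)}$. Taking logarithms gives the claim.
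\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{pro:upper} and \eqref{eq:doubling}, only \eqref{eq:lower} remains to be proved. Let $0<\delta\leq\frac1{16}$ and $5B\eps\leq\delta$. Put $r:=4\sqrt\delta$, so that $\eps\leq r^2\leq1$. Choose an $r$-separated set $Z$ with $\Pk(r)\geq2$ points and fix $z_0\in Z$.

Let $a\neq b$ in $\{0,1\}^Z$ both vanish at $z_0$, and let $z$ be a point where they differ. Evaluating $\varphi_a-\varphi_b$ at $z$ and at $z_0$ we get
\[
\osc(\varphi_a-\varphi_b)\geq\frac{r^2}8-4B\eps=2\delta-4B\eps>\delta.
\]
No set of $\osc$-diameter at most $\delta$ contains two of these $2^{\Pk(r)-1}$ functions. Hence
\[
\En(\delta,\Pot^\eps)\geq(\Pk(r)-1)\log2\geq\frac{\log2}2\,\Pk(4\sqrt\delta),
\]
and \eqref{eq:doubling} gives \eqref{eq:lower}.
\end{proof}

The theorem also controls the gradients of the potentials.

\begin{Corollary}\label{cor:grad}
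For $\eps\in[0,1]$ and $\delta\in(0,1]$, the set $\{\nabla\varphi:\varphi\in\Pot^\eps\}$ can be covered by at most $e^{C\Pk(\delta)}$ sets of diameter at most $\delta$ in $L^2(T\X)$.
\end{Corollary}
\begin{proof}
By points (iv) and (v) of Proposition \ref{pro:basic}, every $\varphi\in\Pot^\eps$ satisfies $\h_t\varphi\leq\varphi+At$. Since the heat flow preserves mass, $\|\h_t\varphi-\varphi\|_{L^1}\leq2At$. Let $\varphi,\varphi'\in\Pot^\eps$, and let $w$ be $\varphi-\varphi'$ plus the constant for which $\|w\|_\infty=\frac12\osc w$. The function $w$ is Lipschitz and
\[
\int|\nabla w|^2\,\d\mm=\lim_{t\downarrow0}\frac1t\int w\,(w-\h_tw)\,\d\mm\leq4A\|w\|_\infty=2A\osc(\varphi-\varphi').
\]
Apply \eqref{eq:upper} at accuracy $\delta^2/(2A)$, and then \eqref{eq:doubling}.
\end{proof}

In the notation of \cite[Section 5]{GT}, the Schr\"odinger potentials along an entropic interpolation satisfy $-t\varphi^\eps_t\in\Pot^{\eps t}$ and $-(1-t)\psi^\eps_t\in\Pot^{\eps(1-t)}$. So for each $t\in(0,1)$ the corollary applies to the velocity fields of all entropic interpolations, with a bound independent of $\eps\le1$.

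\begin{Remark}[Lipschitz and Laplacian bounds are not enough]\label{rem:lap}
Consider a flat torus of dimension $d\geq3$. For small $\delta$ put $r:=\delta^{(d-1)/d}$ and
\[
\beta(x):=\delta^{d-1}\Big(|x|^{2-d}+\frac{d-2}{2r^d}|x|^2-\frac d2r^{2-d}\Big)\qquad\text{for }\delta\leq|x|\leq r.
\]
Extend $\beta$ continuously, by a constant on $\{|x|\le\delta\}$ and by $0$ on $\{|x|\geq r\}$. Then $\Lip(\beta)\leq d-2$, $\Delta\beta\leq d(d-2)$, and $\max\beta/\delta\to1$ as $\delta\downarrow0$. The torus carries about $r^{-d}=\delta^{1-d}$ translates of $\beta$ with disjoint supports, and the sum of any subfamily obeys the same two bounds. So the class defined by these bounds has entropy at least of order $\delta^{-(d-1)}$, which is larger than $\delta^{-d/2}$. The proof above uses, in addition, that potentials are produced by an evolution.
\end{Remark}

\begin{Remark}[Failure on $\CD$ spaces]\label{rem:finsler}
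The cube $[0,1]^d$ with the $\ell^1$ distance and the Lebesgue measure is a $\CD(0,d)$ space (see \cite{Villani}). Write $x=(x_1,x')$. For $g:[0,1]^{d-1}\to\R$ which is $1$-Lipschitz for the $\ell^1$ distance, the function
\[
\varphi_g(x):=\min_{y'}\Big(\tfrac12\big(x_1+\|x'-y'\|_1\big)^2+g(y')\Big)
\]
is $c$-concave, and $\varphi_g(1,x')=\frac12+g(x')$. Thus the $c$-concave functions have at least the entropy of the Lipschitz functions of $d-1$ variables, which is of order $\delta^{-(d-1)}$ by \cite{KT}. For $d\geq3$ this contradicts \eqref{eq:upper}.
\end{Remark}

\section{Finite approximations of the transport problem}

\subsection{Routing through a finite set}

\begin{proof}[Proof of Theorem \ref{thm:hubs}]
For $x,y\in\X$ consider the excess
\[
e_{x,y}:=\sfd^2(x,\cdot)+\sfd^2(y,\cdot)-\tfrac12\sfd^2(x,y)\geq0.
\]
Let $t\in(0,\frac14]$, to be chosen later. Let $\{z_i\}$ be a maximal $\sqrt t$-separated set and put $B_i:=B_{\sqrt t}(z_i)$.

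\medskip
\noindent\textbf{The excess is small on half of some ball.} Fix $x,y$, let $z$ be a midpoint of them, and choose $i$ with $z\in B_i$. Since $e_{x,y}(z)=0$, the first inequality in \eqref{eq:super}, with $\eps=0$ and $\tau=\frac12$, gives $\h_te_{x,y}(z)\leq4At$. We have $B_i\subset B_{2\sqrt t}(z)$ and, by doubling, $\mm(B_{\sqrt t}(z))\leq C\mm(B_i)$. So \eqref{eq:gauss} gives $\p_t(z,\cdot)\geq(C\mm(B_i))^{-1}$ on $B_i$. As $e_{x,y}\geq0$, we deduce that
\[
\frac1{\mm(B_i)}\int_{B_i}e_{x,y}\,\d\mm\leq C_0t
\]
for some $C_0=C_0(K,N)$. By Markov's inequality, $e_{x,y}\leq2C_0t$ on at least half of $B_i$.

\medskip
\noindent\textbf{Choice of $S$.} Let $Y$ be a maximal $t$-separated set and let $q$ be the least integer with $2^q>\Pk(t)^2$. By \eqref{eq:doubling}, $q\leq C\log\frac1t$. In each $B_i$ pick $q$ independent points with law $\mm|_{B_i}/\mm(B_i)$, and let $S$ be the set of all these points. For fixed $x,y\in Y$, the probability that $\min_Se_{x,y}>2C_0t$ is at most $2^{-q}$. There are at most $\Pk(t)^2<2^q$ such pairs. Hence for some outcome we have $\min_Se_{x,y}\leq2C_0t$ for all $x,y\in Y$.

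The excess is $3$-Lipschitz in each of $x$ and $y$, so $\min_Se_{x,y}\leq(2C_0+6)t$ for all $x,y\in\X$. Choosing $t:=r^2/(2C_0+6)$ we obtain \eqref{eq:hubs}, with
\[
\#S\leq q\,\Pk(\sqrt t)\leq C\,\Pk(r)\log\tfrac1r.
\]

\medskip
\noindent\textbf{The remaining claims.} Let $\varphi=Q^0_1f$ and put $a_z:=Q^0_{1/2}f(z)$. By the semigroup law, $\varphi\leq\min_{z\in S}(\sfd^2(\cdot,z)+a_z)$. Conversely, given $x$, choose $y$ with $\varphi(x)=\frac12\sfd^2(x,y)+f(y)$ and $z\in S$ minimizing in \eqref{eq:hubs}. Then
\[
\sfd^2(x,z)+a_z\leq\sfd^2(x,z)+\sfd^2(z,y)+f(y)\leq\varphi(x)+r^2.
\]
This proves (i). For (ii), order $S$, let $z(x,y)$ be the first minimizer in \eqref{eq:hubs}, and let $\lambda$ be the image of an optimal plan under this Borel map.

Finally, \eqref{eq:hubs} with $x=y$ shows that every point is within $r/\sqrt2$ of $S$. Two points at distance at least $2r$ cannot be this close to the same point of $S$, so $\#S\geq\Pk(2r)$.
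\end{proof}

\subsection{Empirical costs}

We need two standard facts. The first is duality (see \cite{Villani} for $\eps=0$ and \cite{DMG} for $\eps>0$): for $\mu,\nu\in\prob\X$,
\begin{equation}\label{eq:dual}
\T_\eps(\mu,\nu)=\sup_{\psi\in C(\X)}\Big\{\int\psi\,\d\nu+\int\varphi_\psi\,\d\mu\Big\}.
\end{equation}
Here $\varphi_\psi:=\psi^c$ if $\eps=0$ and $\varphi_\psi:=-\eps\log\h_{\eps/2}(e^{\psi/\eps}\nu)$ if $\eps>0$. In both cases $\varphi_\psi$ belongs to $\Pot^\eps$ and does not depend on $\mu$.

The second is the chaining bound (see \cite{vLB}, and \cite{HSM} for its use in this context). Let $\mathscr G\subset C(\X)$ consist of functions bounded by $A$, and suppose that for each $\delta$ it can be covered by $M(\delta)$ sets of uniform diameter at most $\delta$. Then, with a universal constant $\kappa$,
\begin{equation}\label{eq:chain}
\mathbb E\sup_{g\in\mathscr G}\Big|\int g\,\d(\mu_n-\mu)\Big|\leq\kappa\inf_{0<a<A}\Big(a+\frac1{\sqrt n}\int_a^A\sqrt{1+\log M(\delta)}\,\d\delta\Big).
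\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Fix $\bar x\in\X$ and let $\mathscr G:=\{\varphi-\varphi(\bar x):\varphi\in\Pot^\eps\}$. By points (ii), (iii) and (v) of Proposition \ref{pro:basic}, its elements are bounded by $A$. On $\mathscr G$ the uniform distance is at most the $\osc$-distance. So Theorem \ref{thm:main} gives
\[
1+\log M(\delta)\leq C(K,N,\Lambda,d)\,\delta^{-d/2}\qquad\forall\delta\in(0,A],
\]
where for $\delta>1$ we use the covering obtained for $\delta=1$.

By \eqref{eq:dual} and the symmetry of $\T_\eps$, changing one argument at a time,
\[
\big|\T_\eps(\mu_n,\nu_n)-\T_\eps(\mu,\nu)\big|\leq\sup_{g\in\mathscr G}\Big|\int g\,\d(\mu_n-\mu)\Big|+\sup_{g\in\mathscr G}\Big|\int g\,\d(\nu_n-\nu)\Big|.
\]
By \eqref{eq:chain}, the expectation of the right hand side is at most a constant times
\[
a+\frac1{\sqrt n}\int_a^A\delta^{-d/4}\,\d\delta
\]
for every $a\in(0,A)$. Choosing $a=n^{-1/2}$ if $d\leq4$ and $a=n^{-2/d}$ if $d>4$ gives the stated rates.

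For the lower bound, let $\mu=\nu$ be the uniform measure on an $r$-separated set of $2n$ points, so that $\T_0(\mu,\nu)=0$. The support of $\mu_n$ contains at most half of these points. Hence the mass that $\nu_n$ gives to the other points has expectation at least $\frac12$. Any plan from $\nu_n$ to $\mu_n$ moves this mass by at least $r$, and therefore $\mathbb E\,\T_0(\mu_n,\nu_n)\geq r^2/4$.
\end{proof}

\end{document}
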